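\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{Counting triangles and eigenvalues:\\ sharp bounds beyond the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract:}
Ning and Zhai determined how many triangles are forced when the spectral radius $\lambda$ of a graph with $n$ vertices and $m$ edges reaches $\sqrt m$ or $\sqrt{\lfloor n^2/4\rfloor}$. We study all larger values of $\lambda$. For given size, we prove that there are at least $\binom{\lambda+1}{3}-\binom{\mu+1}{3}$ triangles, where $\mu\ge1$ is defined by $m=\binom{\lambda+1}{2}+\binom{\mu}{2}$. The extremal graphs are the complete split graphs and the complete bipartite graphs. This answers a question of Chen, Li and Tang. When $0\le\lambda^2-m\le\lambda-1$ and the graph is not complete bipartite, we prove the sharp bound $\frac12(\lambda-1)(\lambda^2-m+1)$ for every $m$. For given order, we prove that $\lambda\ge\frac n2$ forces at least $\frac1{24}(\lambda-\frac n2)(2\lambda^2+5\lambda n+n^2)$ triangles, and we determine the minimum triangle density when $\lambda/n\in[\frac12,\frac34]\cup[\frac{19}{20},1)$.

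\section{Introduction}

By Mantel's theorem, a graph on $n$ vertices with more than $n^2/4$ edges contains a triangle. Lov\'asz and Simonovits \cite{LS83}, extending results of Rademacher and Erd\H{o}s, found the least number of triangles just above this threshold. Razborov \cite{R08} found it asymptotically for every edge density. This paper concerns the same question with the spectral radius in place of the edge density.

Let $G$ have $n$ vertices, $m$ edges, $t(G)$ triangles and spectral radius $\lambda=\lambda(G)$. Nosal \cite{N70} showed that $\lambda>\sqrt m$ forces a triangle, and Bollob\'as and Nikiforov \cite{BN07} proved that
\begin{equation}\label{eq:BN}
t(G)\ge\frac{\lambda(\lambda^2-m)}3\qquad\text{and}\qquad t(G)\ge\frac{n^2}{12}\Big(\lambda-\frac n2\Big).
\end{equation}
Sharp counts at the two thresholds were obtained by Ning and Zhai. Here $T_{n,r}$ is the $r$-partite Tur\'an graph. In statements that do not involve $n$, isolated vertices are ignored.

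\begin{thm}[Ning and Zhai \cite{NZ23}]\label{thm:NZ}
(i) If $\lambda\ge\sqrt m$ and $G$ is not complete bipartite, then $t(G)\ge\lfloor\frac{\sqrt m-1}2\rfloor$.\\
(ii) If $\lambda\ge\lambda(T_{n,2})$ and $G\ne T_{n,2}$, then $t(G)\ge\lfloor\frac n2\rfloor-1$.
\end{thm}

This leads to the following problem.

\begin{prob}\label{prob:1}
For every $\lambda$ above the threshold, find the best lower bound on $t(G)$ in terms of (i) $\lambda$ and $m$; (ii) $\lambda$ and $n$.
\end{prob}

For part (i), the best general bounds that we know of are as follows.

\begin{thm}[Chen, Li and Tang \cite{CLT26}]\label{thm:CLT}
$t(G)\ge m(\lambda-\sqrt m)$.
\end{thm}

\begin{thm}[Li, Liu and Ning \cite{LLN26}]\label{thm:LLN}
$t(G)\ge\frac13(\lambda+1)(\lambda^2-m)$.
\end{thm}

The \emph{complete split graph} $K_k\vee bK_1$ is the join of a $k$-clique and an independent set of size $b\ge1$. Among graphs of the same size and at least the same spectral radius, it has the fewest triangles when $k=2$ and $m$ is large (Zhang and Zhai \cite{ZZ26}), and when $k=3$ (Chen, Li and Tang \cite{CLT26}). The latter authors call these results the second and third layers, and ask about the $k$-th layer for arbitrary $k$. Our first theorem covers the whole range of $\lambda$ and contains every layer.

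\begin{thm}\label{thm:size}
Let $G$ be a graph with $m\ge1$ edges, and define $\mu\ge1$ by $\mu(\mu-1)=2m-\lambda(\lambda+1)$. Then
\begin{equation}\label{eq:size}
t(G)\ge\frac{(\lambda^3-\lambda)-(\mu^3-\mu)}6,
\end{equation}
with equality if and only if $G$ is a complete bipartite graph or a complete split graph.
\end{thm}

The number $\mu$ exists by Stanley's inequality $\lambda(\lambda+1)\le2m$ \cite{S87}.

\begin{cor}\label{cor:layers}
Let $k>1$ be real and $m\ge\frac{k(k+1)}2$. If $\lambda\ge\frac12\big(k-1+\sqrt{4m-k^2+1}\big)$, then
$$t(G)\ge\frac{k-1}2\,m-\frac{k^3-k}{12},$$
with equality if and only if $k$ is an integer and $G=K_k\vee bK_1$ for some $b\ge1$.
\end{cor}

\noindent\textbf{Remark.}
Theorem \ref{thm:size} implies Theorems \ref{thm:CLT} and \ref{thm:LLN}. Indeed, suppose that $\lambda^2\ge m$, so that $\lambda\ge\mu$. The right side of \eqref{eq:size} equals
$\frac13(\lambda+1)(\lambda^2-m)+\frac16(\lambda-\mu)\mu(\mu-1)$.
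With $k=\lambda-\mu+1$, it also equals $\frac{k-1}2m-\frac{k^3-k}{12}$. This is at least $m(\lambda-\sqrt m)$, because $k\le\lambda<\frac32\sqrt m$ and
$$\lambda=\frac{k-1}2+\sqrt{m-\frac{k^2-1}4}\le\sqrt m+\frac{k-1}2-\frac{k^2-1}{8\sqrt m}.$$

Below the second layer, more is true once complete bipartite graphs are excluded. Let $K_{a,b}^+$ be $K_{a,b}$ with one extra edge inside the part of size $b$.

\begin{thm}\label{thm:first}
Let $G$ be a graph with $m\ge1$ edges that is not complete bipartite. If $0\le\lambda^2-m\le\lambda-1$, then
\begin{equation}\label{eq:first}
t(G)\ge\frac{(\lambda-1)(\lambda^2-m+1)}2,
\end{equation}
with equality if and only if $G=K_{a,b}^+$ for some $a\ge1$ and $2\le b\le4a+4$.
\end{thm}

\noindent\textbf{Remark.}
Theorem \ref{thm:first} and the case $k=2$ of Corollary \ref{cor:layers} give Theorem \ref{thm:NZ}(i) without the floor. Zhang and Zhai \cite{ZZ26} obtained a bound of the form \eqref{eq:first} for sufficiently large $m$, when $\lambda-\sqrt m$ tends to a constant in $(0,\frac12]$. Theorem \ref{thm:first} removes both restrictions.

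\medskip
For part (ii) of Problem \ref{prob:1}, sharp results close to the threshold appear in \cite{LFP24,FLLM25,CL26}. For instance, Chen and Li \cite{CL26} showed that the constant $\frac1{12}$ in \eqref{eq:BN} can be replaced by $\frac14-o(1)$ when $\lambda-\frac n2$ is at most a small multiple of $n^{-1/2}$. We know of no sharp result in which $\lambda/n$ is a constant in $(\frac12,1)$.

For $\rho\in[\frac12,1)$ and $j\in\{1,2\}$, let $x_j$ be the positive root of $jx^2=(1-\rho)(\rho+x)$, and put
$$F_j(\rho)=1-jx_j^2(3-2x_j),\qquad F_0(\rho)=\frac{(2\rho-1)(2\rho^2+5\rho+1)}8.$$

\begin{thm}\label{thm:order}
Let $G$ be a graph on $n$ vertices with $\lambda=\rho n\ge\frac n2$.\\
(i) We have $t(G)\ge F_0(\rho)\frac{n^3}6=\frac1{24}(\lambda-\frac n2)(2\lambda^2+5\lambda n+n^2)$.\\
(ii) If $\rho\le\frac34$, then $t(G)\ge F_2(\rho)\frac{n^3}6$.\\
(iii) If $\rho\ge\frac{19}{20}$, then $t(G)\ge F_1(\rho)\frac{n^3}6$.
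\end{thm}

\noindent\textbf{Remark.}
Consider the complete multipartite graph of order $n$ with $j$ parts of size $\lfloor x_jn\rfloor$ and all other parts of size one. Its spectral radius is $(\rho+o(1))n$, by the equation $\sum_i n_i/(\lambda+n_i)=1$ for the part sizes $n_i$. It has $(F_j(\rho)+o(1))\frac{n^3}6$ triangles. So (ii) and (iii) are asymptotically sharp for every $\rho$ in their ranges. Part (i) gives $t(G)\ge\frac{n^2}6(\lambda-\frac n2)$, and the constant $\frac16$ is best possible since $F_2'(\frac12)=1$. Also $F_2(\frac23)<0.218<\frac29$. Thus, in contrast with Razborov's theorem, $T_{n,3}$ is not extremal for its own spectral radius.

\medskip
We write $A$ for the adjacency matrix, $\lambda=\lambda_1\ge\dots\ge\lambda_n$ for its eigenvalues, and $N(u)$ for the neighborhood of $u$. The set $\overline N(u)=V\setminus N(u)$ contains $u$.

A \emph{weighted graph} $(H,p)$ has a weight $p_u>0$ on each vertex. Its eigenvalues are those of $M=(\sqrt{p_up_v}A_{uv})$. Its parameters $m$ and $t$ count edges and triangles, each with the product of the weights of its vertices. Thus $\operatorname{tr}M=0$, $\operatorname{tr}M^2=2m$ and $\operatorname{tr}M^3=6t$, and the inertia of $M$ does not depend on $p$. The largest eigenvalue is
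\begin{equation}\label{eq:Ray}
\lambda=\max_{x\neq0}\frac{2\sum_{uv\in E(H)}p_up_vx_ux_v}{\sum_up_ux_u^2}.
\end{equation}
The maximizers are the nonzero solutions of $\lambda x_u=\sum_{v\in N(u)}p_vx_v$. A nonnegative maximizer exists and is called a Perron vector.

Section \ref{sec:2} treats graphs of given size, and Section \ref{sec:3} treats graphs of given order. The last section describes what remains open.

\section{Proofs of Theorems \ref{thm:size} and \ref{thm:first}}\label{sec:2}

We use Cauchy's interlace theorem and three known results.

\begin{lem}[Mohammadian and Trevisan \cite{MT16}]\label{lem:cograph}
A graph with no induced path $P_4$ on four vertices has no eigenvalue in the interval $(-1,0)$.
\end{lem}

\begin{lem}[Smith \cite{S70}]\label{lem:Smith}
A graph with exactly one positive eigenvalue is complete multipartite, apart from isolated vertices.
\end{lem}

\begin{lem}[Nikiforov \cite{N02}]\label{lem:Nik}
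Every $K_4$-free graph satisfies $2t\ge\lambda(\lambda^2-m)$.
\end{lem}

Lemma \ref{lem:Nik} also holds for weighted graphs. Integer weights correspond to blow-ups, and the general case follows by homogeneity and continuity.

Let $g(z)=z(z+1)$, which is negative only on $(-1,0)$. The main step towards Theorem \ref{thm:size} is to show that the eigenvalues in this interval are compensated by the positive eigenvalues other than $\lambda_1$.

\begin{lem}\label{lem:key}
For every graph $G$, we have $\sum_{i\ge2,\ \lambda_i>-1}g(\lambda_i)\ge0$.
\end{lem}

\begin{proof}
Take a maximal family of vertex-disjoint induced copies of $P_4$, and let $q$ be its size. The graph $G'$ left after deleting these $4q$ vertices has no induced $P_4$. If $\lambda_i,\dots,\lambda_{i+4q}$ all lay in $(-1,0)$, then so would $\lambda_i(G')$ by interlacing, contrary to Lemma \ref{lem:cograph}. So at most $4q$ eigenvalues lie in $(-1,0)$. Since $g\ge-\frac14$, they contribute at least $-q$ to the sum.

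Let $v_1,\dots,v_n$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_n$. The second eigenvalue of $P_4$ is $\phi=\frac{\sqrt5-1}2$, and $g(\phi)=1$. The span of the top two eigenvectors of the $j$-th path, extended by zeros, contains a unit vector $z_j\perp v_1$. Then $z_j^TAz_j\ge\phi$. The vectors $z_1,\dots,z_q$ have disjoint supports, so they are orthonormal. The function $g_+(z)=g(\max\{z,0\})$ is convex, nondecreasing and nonnegative. By the inequalities of Jensen and Bessel,
$$q\le\sum_{j=1}^qg_+(z_j^TAz_j)\le\sum_{j=1}^q\sum_{i\ge2}(z_j^Tv_i)^2g_+(\lambda_i)\le\sum_{i\ge2}g_+(\lambda_i).$$
Adding the two contributions proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:size}.}
Let $I=\{i\ge2:\lambda_i>-1\}$ and $J=\{i:\lambda_i<-1\}$. We have
\begin{equation}\label{eq:gsum}
\sum_{i\in I}g(\lambda_i)+\sum_{i\in J}g(\lambda_i)=2m-g(\lambda)=g(-\mu).
\end{equation}
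By Lemma \ref{lem:key}, each $i\in J$ satisfies $0<g(\lambda_i)\le g(-\mu)$, and hence $\lambda_i\ge-\mu$. Using $\sum_i\lambda_ig(\lambda_i)=6t(G)+2m$ and $2m=\lambda^2+\lambda+\mu^2-\mu$, we obtain
\begin{align*}
6t(G)-(\lambda^3-\lambda)+(\mu^3-\mu)&=\sum_{i\ge2}g(\lambda_i)(\lambda_i+\mu)\\
&=\sum_{i\in J}g(\lambda_i)(\lambda_i+\mu)+\sum_{i\in I}\lambda_i^2(\lambda_i+1)+\mu\sum_{i\in I}g(\lambda_i).
\end{align*}
All three sums are nonnegative, which proves \eqref{eq:size}.

Suppose that equality holds. Then $\lambda_i=0$ for $i\in I$ and $\lambda_i=-\mu$ for $i\in J$. So $G$ is complete multipartite by Lemma \ref{lem:Smith}, and $|J|\le1$ by \eqref{eq:gsum}. The graph $K_{1,2,2}$ has the eigenvalues $-2$ and $1-\sqrt5$, both less than $-1$, so it is not an induced subgraph of $G$. Hence $G$ has only two parts, or at most one part with more than one vertex.

Conversely, in a complete bipartite or complete split graph, $\lambda_2,\dots,\lambda_{n-1}$ lie in $\{0,-1\}$ and $\lambda_n\le-1$. Then \eqref{eq:gsum} gives $\lambda_n=-\mu$, and the three sums vanish. $\hfill\blacksquare$

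\medskip
\noindent{\bf Proof of Corollary \ref{cor:layers}.}
Put $\lambda_0=\frac12(k-1+\sqrt{4m-k^2+1})$ and $\mu_0=\lambda_0-k+1$. Then $\mu_0\ge1$, $\lambda_0\mu_0=m-\frac{k(k-1)}2$ and $\mu_0(\mu_0-1)=2m-\lambda_0(\lambda_0+1)$. At $\lambda=\lambda_0$, the right side of \eqref{eq:size} is
$$\frac{k-1}6\big((k-1)^2+3\lambda_0\mu_0-1\big)=\frac{k-1}2m-\frac{k^3-k}{12}.$$
For fixed $m$, that right side is strictly increasing in $\lambda$, since $\mu$ is decreasing. The equality case follows because $\lambda-\mu$ equals $j-1$ for $K_j\vee bK_1$ and equals $0$ for complete bipartite graphs. $\hfill\blacksquare$

\medskip
We turn to Theorem \ref{thm:first}. The following convexity fact is used in a similar way in \cite{CLT26}.

\begin{lem}\label{lem:convex}
Let $r>1$ and $j\ge1$. If $a_1\ge\dots\ge a_s>0$, $a_{j+1}\ge1$ and $\sum a_i\le S$, then $\sum a_i^r\le(S-j)^r+j$. Equality holds only if $s=j+1$ and the sequence is $(S-j,1,\dots,1)$.
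\end{lem}

\begin{proof}
Lower $a_2,\dots,a_{j+1}$ to $1$ and the later terms to $0$, adding each removed amount to $a_1$. By strict convexity, every nontrivial step increases $\sum a_i^r$.
\end{proof}

\begin{lem}\label{lem:spectral}
Let $(H,p)$ contain a triangle and have all weights at least $1$. Suppose that $\delta:=\lambda^2-m\le\lambda-1$. Define $\alpha\ge0$ and $\beta=\alpha+\lambda-1$ by $\alpha\beta=\lambda-1-\delta$.\\
(i) If $H$ has at most two positive eigenvalues, then \eqref{eq:first} holds. In case of equality, $\lambda_2\le\alpha$ and the negative eigenvalues, listed with multiplicity, are $-\beta$ and $-1$.\\
(ii) If $H$ contains $K_4$ and $\delta\ge0$, then \eqref{eq:first} holds strictly.
\end{lem}

\begin{proof}
We have $\lambda\ge2$, so $\beta\ge1$. The elementary symmetric functions of $\lambda,\alpha,-\beta$ are $1$, $1-m$ and $-\lambda\alpha\beta$. By Newton's identities,
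\begin{equation}\label{eq:Newton}
\alpha^2+\beta^2+1=2m-\lambda^2,\qquad\lambda^3+\alpha^3-\beta^3-1=3(\lambda-1)(\delta+1).
\end{equation}
Let $a_1\ge a_2\ge\cdots$ be the absolute values of the negative eigenvalues. On a clique, $M$ is a rank-one matrix minus $\operatorname{diag}(p_u)$. So a clique of order $j+1$ forces $a_j\ge1$, by interlacing.

(i) Put $\theta=\max\{\lambda_2,0\}$. Then $\sum a_i=\lambda+\theta$ and $a_2\ge1$. By \eqref{eq:Newton} and Lemma \ref{lem:convex},
$$\alpha^2+(\lambda+\alpha-1)^2+1=\theta^2+\sum a_i^2\le\theta^2+(\lambda+\theta-1)^2+1.$$
Hence $\theta\ge\alpha$, and so $\sum a_i^2\le\beta^2+1$. Lemma \ref{lem:convex}, applied to the squares with $r=\frac32$, gives $\sum a_i^3\le\beta^3+1$. Therefore $6t\ge\lambda^3+\alpha^3-\beta^3-1$, which is \eqref{eq:first}. Equality forces $\theta=\alpha$ and $(a_i)=(\beta,1)$.

(ii) Now $a_3\ge1$ and $\beta\ge2$. Put $\zeta=\sqrt{\alpha^2+\beta^2-1}>1$. Since $\sum a_i^2\le\zeta^2+2$, Lemma \ref{lem:convex} gives $6t\ge\lambda^3-\zeta^3-2$. From $\delta\ge0$ we get $\alpha\beta\le\beta-\alpha$, that is, $\alpha\le\frac\beta{\beta+1}$. Thus $\frac{\alpha^2}{1-\alpha}\le\frac{\beta^2}{\beta+1}$. As $\beta^2-\zeta^2=1-\alpha^2$,
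$$\frac{\beta^3-\zeta^3}{1-\alpha^2}=\beta+\frac{\zeta^2}{\beta+\zeta}>\beta+\frac1{\beta+1}=1+\frac{\beta^2}{\beta+1}\ge1+\frac{\alpha^2}{1-\alpha}=\frac{1+\alpha^3}{1-\alpha^2}.$$
Hence $6t>\lambda^3+\alpha^3-\beta^3-1$.
\end{proof}

The remaining case is reduced to Lemma \ref{lem:spectral}(i) by a weighted form of Zykov's symmetrization \cite{Z49} that always preserves a triangle.

\begin{lem}\label{lem:sym}
Let $(H,p)$ be $K_4$-free, contain a triangle, and have all weights at least $1$. Then \eqref{eq:first} holds. In case of equality, $H$ has at most two positive eigenvalues.
\end{lem}

\begin{proof}
We use induction on $|V(H)|$. Let $Z$ be the set of vertices that lie in every triangle.

First suppose that $V(H)\setminus Z$ is a clique. If $Z=\varnothing$, then $H=K_3$, which is absurd. So this clique contains no triangle, and $|V(H)|\le3+2$. We show that $H$ has at most two positive eigenvalues. A triangle $T$ gives two negative eigenvalues, so we may assume that $V(H)=T\cup\{u_1,u_2\}$. Put $N_i=N(u_i)\cap T$. The Schur complement of the block $T$ in $A$ has entries
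$$A_{u_iu_j}+|N_i\cap N_j|-\tfrac12|N_i||N_j|\qquad(i,j\in\{1,2\}).$$
Both diagonal entries are positive only if $|N_1|=|N_2|=1$. In that case they equal $\frac12$, and the off-diagonal entry lies in $\frac12+\mathbb Z$. So the Schur complement is not positive definite, and the assertion follows. If $\delta=\lambda^2-m\le\lambda-1$, we apply Lemma \ref{lem:spectral}(i). Otherwise Lemma \ref{lem:Nik} gives $2t\ge\lambda\delta>(\lambda-1)(\delta+1)$.

Now suppose that $u,v\notin Z$ are distinct and nonadjacent. Fix $\lambda$ and a Perron vector $x$, and regard
$$L=2t+(\lambda-1)m\qquad\text{and}\qquad R=2\sum_{ij\in E(H)}p_ip_jx_ix_j-\lambda\sum_ip_ix_i^2$$
as functions of $(p_u,p_v)$. Both are affine. Let $c_u,c_v\ge0$ be the slopes of $L$. The slopes of $R$ are $\lambda x_u^2$ and $\lambda x_v^2$, and $R=0$ at the given weights.

If $x_ux_v=0$, say $x_v=0$, delete $v$. Otherwise assume that $c_u/x_u^2\le c_v/x_v^2$, delete $v$, and add $p_vx_v^2/x_u^2$ to $p_u$. In both cases $R$ remains $0$ and $L$ does not increase. The new weighted graph satisfies the hypotheses, and its parameters $\lambda',m',t'$ have $\lambda'\ge\lambda$ by \eqref{eq:Ray}. Moreover,
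\begin{equation}\label{eq:step}
2t-(\lambda-1)(\lambda^2-m+1)\ge2t'-(\lambda-1)(\lambda^2-m'+1).
\end{equation}
If $\lambda^2-m'+1\le0$, the right side is positive. Otherwise it is at least $2t'-(\lambda'-1)(\lambda'^2-m'+1)$, which is nonnegative by induction.

Suppose that the left side of \eqref{eq:step} is zero. Then $L$ was unchanged, $\lambda'=\lambda$, and $H-v$ has at most two positive eigenvalues. If $x_v=0$, then $c_v=0$, so $v$ is isolated. Otherwise the restriction of $x$ is a Perron vector of the new weighted graph. Comparing the two eigenvalue equations at $w\ne u,v$ gives $A_{wu}x_v=A_{wv}x_u$, so $N(u)=N(v)$. In either case $A(H)$ is congruent to $A(H-v)\oplus(0)$, and we are done.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:first}.}
Delete all isolated vertices. Since $\lambda\ge\mu$ and $G$ is not complete bipartite, Theorem \ref{thm:size} shows that $G$ contains a triangle. So \eqref{eq:first} follows from Lemmas \ref{lem:spectral}(ii) and \ref{lem:sym}.

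Suppose that equality holds. By Lemmas \ref{lem:spectral} and \ref{lem:sym}, $G$ is $K_4$-free, $\lambda_2\le\alpha\le\frac{\beta}{\beta+1}<1$, and the negative eigenvalues are $-\beta$ and $-1$. If $\beta=1$, then $\lambda=2$, $\alpha=0$ and $m=3$, so $G=K_3=K_{1,2}^+$. Assume that $\beta>1$, so that $-1$ is a simple eigenvalue.

\begin{claim}\label{cl:twins}
Some edge $uv$ of a triangle satisfies $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.
\end{claim}

\begin{proof}
Let $T$ be a triangle. Choose a vector $z\neq0$ supported on $T$, with sum zero, and orthogonal to the eigenvector of $-\beta$. The matrix $A+I$ is positive semidefinite on the orthogonal complement of that eigenvector, and $z^T(A+I)z=0$. Hence $Az=-z$. If $z$ has three nonzero entries, then every vertex outside $T$ has $0$ or $3$ neighbors in $T$. As $G$ is $K_4$-free, $T$ is then a component and $-1$ is not simple. So $z$ has two opposite nonzero entries, say at $u$ and $v$, and $Az=-z$ gives the claim.
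\end{proof}

Let $X=N(u)\cap N(v)$ and $Y=V(G)\setminus(X\cup\{u,v\})$. The set $X$ is independent since $G$ is $K_4$-free. The set $Y$ is independent since an induced $2K_2$ would give $\lambda_2\ge1$. So each $y\in Y$ has a neighbor $x\in X$. Suppose that $y$ also has a non-neighbor $x'\in X$. In the subgraph induced by $\{u,v,x,x',y\}$, the vertex $y$ is pendant, so its adjacency matrix is congruent to $A(K_2)\oplus A(K_3)$. This gives three negative eigenvalues, a contradiction. Thus $G=K_{a,b}^+$ with $a=|X|$ and $b=|Y|+2$.

Conversely, the eigenvalue equations of $K_{a,b}^+$ give $(\lambda-1)(\lambda^2-ab)=2a$, which is equality in \eqref{eq:first}. Here $\lambda^2\ge m$ is equivalent to $\lambda\le2a+1$, that is, to $b\le4a+4$. The condition $\lambda^2-m\le\lambda-1$ is equivalent to $\lambda(\lambda-1)\ge2a$, which holds for all $b\ge2$. $\hfill\blacksquare$

\section{Proof of Theorem \ref{thm:order}}\label{sec:3}

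We first reduce the theorem to an inequality at each vertex. We then show that the Perron vector of a minimal counterexample has no small entry, and use this to verify the vertex inequality.

Throughout this section, $\frac12\le\rho<1$ and
$$\sigma=1-\rho,\qquad z=\frac{3-2\rho}4,\qquad\omega(d)=\frac{d^2}{\rho+d}.$$
On $[0,\infty)$, the function $\omega$ is increasing and convex with $\omega'<1$, and $\omega(x_j)=\sigma/j$. Since $(3-2x)(\rho+x)=3\rho+x(4z-2x)$, we have $F_j=1-3\rho\sigma-\sigma Q_j$ for $j=0,1,2$, where
$$Q_0=2z^2,\qquad Q_j=x_j(4z-2x_j)=2z^2-2(x_j-z)^2\quad(j=1,2).$$

\begin{lem}[Bollob\'as \cite{B76}]\label{lem:Bol}
Every graph satisfies $t\ge\frac n9(4m-n^2)$.
\end{lem}

As before, this extends to weighted graphs, with $n$ the total weight.

Let $(H,p)$ have total weight $1$ and spectral radius $\rho$. Put $\tau=6t$ and $\E f=\sum_up_uf_u$. Let $y$ be a Perron vector with $\E y=\rho$. The eigenvalue equation gives $0\le y_u\le1$. Define
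$$b_u=1-y_u,\qquad d_u=\sum_{v\in\overline N(u)}p_v,\qquad s_u=\sum_{v\in\overline N(u)}p_vb_v,\qquad r_u=s_u-b_ud_u.$$
Then $\E b=\sigma$ and $0\le s_u\le\sigma$. Since $\sum_{v\in\overline N(u)}p_vy_v=\rho b_u$, we have $d_u=\rho b_u+s_u$.

For real variables $b,s$, we likewise write $d=\rho b+s$ and $r=s-bd$. Given parameters $Q,\gamma,\kappa$, put
$$\Psi_\chi(b,s)=3bd-2d^2+(\chi+\kappa s)r,\qquad q(s)=Q+\gamma(\sigma-2s)(3s-\sigma).$$

\begin{lem}\label{lem:local}
Suppose that $b_u\le\beta\le1$ for all $u$, that $0\le\kappa\le1/\beta$, and that $0\le\gamma\le\frac13$. Let $\chi_0$ be real, and set $\chi_u=\chi_0$ if $r_u\ge0$ and $\chi_u=\chi_0+\rho$ otherwise. If
\begin{equation}\label{eq:local}
\Psi_{\chi_u}(b_u,s_u)\le b_u\,q(s_u)\quad\text{for all }u,
\end{equation}
then $\tau\ge1-3\rho\sigma-\sigma Q$.
\end{lem}

\begin{proof}
Let $\langle f\rangle$ be the sum of $p_up_vp_wf(u,v,w)$ over all ordered triples with $v,w\in\overline N(u)$ and $vw\in E(H)$. The ordered triples that span no edge have total weight $\E d^2-\langle1\rangle$. So inclusion--exclusion, as in Goodman \cite{G59}, gives $\tau=1-3\E d+2\E d^2+\langle1\rangle$. Since $\E d=\rho\sigma+\E s$ and $\E s=\E(bd)$,
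\begin{equation}\label{eq:I1}
1-3\rho\sigma-\tau=\E(3bd-2d^2)-\langle1\rangle.
\end{equation}

Next, $r_u=\sum_{v\in\overline N(u)}p_v(y_u-y_v)$ and
$$\rho(y_u-y_v)=\sum_{w\in N(u)\setminus N(v)}p_wy_w-\sum_{w\in N(v)\setminus N(u)}p_wy_w.$$
Substitute this into $\E(\chi r)$ and exchange $u$ and $v$ in the first part. This gives
\begin{equation}\label{eq:I2}
-\E(\chi r)=\frac1\rho\big\langle(\chi_u-\chi_v)y_w\big\rangle\le\langle y_w\rangle.
\end{equation}
Also, $\E(sr)$ is the sum of $p_up_vp_wb_w(b_v-b_u)$ over all triples with $v,w\in\overline N(u)$. The terms with $vw\notin E(H)$ cancel when $u$ and $v$ are exchanged. Hence
\begin{equation}\label{eq:I3}
-\E(sr)=\big\langle b_w(b_u-b_v)\big\rangle.
\end{equation}

Finally, consider the weights $p_ub_u/\sigma$, which sum to $1$, and mark the corresponding quantities with a prime. Then $d'_u=s_u/\sigma$ and
$\tau'=\E'[(1-d')(1-2d')]+\langle b_ub_vb_w\rangle/\sigma^3$.
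Lemma \ref{lem:Bol} says that $3\tau'\ge\E'(2-4d')$. Therefore
\begin{equation}\label{eq:I4}
\E\big[b(\sigma-2s)(3s-\sigma)\big]\le3\langle b_ub_vb_w\rangle.
\end{equation}
Combining \eqref{eq:local}--\eqref{eq:I4}, and using $y_w-1=-b_w$, we get
$$1-3\rho\sigma-\tau\le\sigma Q+\big\langle b_w\big(\kappa(b_u-b_v)+3\gamma b_ub_v-1\big)\big\rangle.$$
The inner bracket is affine in each of $b_u,b_v$ and nonpositive at the corners of $[0,\beta]^2$. So the last term is nonpositive.
\end{proof}

To check \eqref{eq:local}, put $X=\chi+\kappa s$ and expand:
\begin{equation}\label{eq:expand}
\frac{\Psi_\chi(b,s)}b=\rho(3-2\rho-X)b+(3-4\rho-X)s+\frac{s(X-2s)}b.
\end{equation}

\begin{lem}\label{lem:ends}
Fix $s\in(0,\sigma]$ and $\chi$. On any closed interval of positive values of $b$, the function \eqref{eq:expand} is largest at an endpoint. Moreover, $r$ is decreasing in $b\ge0$ and vanishes at a point $b_0\in(0,1)$. At that point, $s=\omega(d)$ and $\Psi_\chi/b=d(4z-2d)$.
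\end{lem}

\begin{proof}
If $X\ge2s$, then \eqref{eq:expand} is convex in $b$. Otherwise $X<2\sigma<3-2\rho$, and it is increasing. For the rest, $r=s(1-b)-\rho b^2$, and $r=0$ is equivalent to $b=d/(\rho+d)$.
\end{proof}

The next two lemmas collect the estimates on $F_0$ and $F_2$ that we need.

\begin{lem}\label{lem:e}
For $\rho\in[\frac12,\frac34]$, put $e=4(x_2-z)$ and $\gamma_2=e/(\sigma\omega'(x_2))$. Then $0\le e\le\frac1{16}$, $\frac{de}{d\rho}\ge-\frac45$ and $0\le\gamma_2\le\frac15$. Moreover, $e=0$ at both ends of the interval.
\end{lem}

\begin{proof}
Write $x=x_2$ and $c=(\rho+x)/x$. Then $\rho=(c-1)x$ and $\sigma=2x/c$. So $\rho/\sigma=c(c-1)/2$, and $c$ runs over $[2,3]$. We find
$$e=4x-\rho-3\sigma=\tfrac\sigma2(c-2)(3-c)\in[0,\tfrac1{16}].$$
Differentiating $2x^2=\sigma(\rho+x)$ gives $\frac{dx}{d\rho}=-\frac{c^2-2}{4c-2}\ge-\frac7{10}$, so $\frac{de}{d\rho}=4\frac{dx}{d\rho}+2\ge-\frac45$. Finally, $\omega'(x)=(2c-1)/c^2$. With $c=\frac52+\eta$ and $|\eta|\le\frac12$,
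\begin{align*}
\gamma_2&=(c-2)(3-c)\Big(\frac c4+\frac18+\frac1{8(2c-1)}\Big)\le\Big(\frac14-\eta^2\Big)\Big(\frac{19}{24}+\frac\eta4\Big)\\
&\le\frac{19}{96}+\frac\eta{16}-\frac{2\eta^2}3\le\frac{19}{96}+\frac3{2048}<\frac15.\qedhere
\end{align*}
\end{proof}

Let $F$ equal $0$ on $[0,\frac12]$, $F_2$ on $[\frac12,\frac34]$, and $F_0$ on $[\frac34,1)$. On the middle interval, $F_2=F_0+\sigma e^2/8$. So $F$ is continuous, it is differentiable on $(\frac12,1)$, and $F\ge F_0$ on $[\frac12,1)$.

\begin{lem}\label{lem:F}
Let $\rho\in(\frac12,1)$ and $\beta=\max\{\frac58,\frac{5\rho}6\}$. Then $F'(\rho)>0$ and
$\rho^2-3\rho F(\rho)/F'(\rho)\ge(1-\beta)^2$.
\end{lem}

\begin{proof}
We have $8F_0=4\rho^3+8\rho^2-3\rho-1$ and $F_0'\ge1$. For $\rho\ge\frac34$, the inequality becomes
$$-300\rho^4+32\rho^3+819\rho^2-648\rho+108\ge0.$$
This polynomial is concave on $[\frac34,1]$ and takes the values $\frac{81}{64}$ and $11$ at the endpoints.

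Let $\rho\le\frac34$. Lemma \ref{lem:e} gives
$$e\le\frac45\Big(\frac34-\rho\Big),\qquad F-F_0\le\frac e{256},\qquad F'-F_0'=-\frac{e^2}8+\frac{\sigma e}4\,\frac{de}{d\rho}\ge-\frac e8.$$
In particular, $F'>0$. We must show that $(64\rho^2-9)F'-192\rho F\ge0$. With $F_0$ in place of $F$, the left side is $P(\rho)=\frac18(-512\rho^3+276\rho^2+48\rho+27)$. This is concave on $[\frac12,\frac34]$, with $P(\frac12)=7$ and $P(\frac34)=\frac9{32}$. Hence $P(\rho)\ge28(\frac34-\rho)\ge35e$. Replacing $F_0$ by $F$ loses at most $\frac{27}8e+\frac{144}{256}e\le4e$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:order}.}
We begin with (iii). Give each vertex weight $\frac1n$, and take $\beta=1$, $\chi_0=\kappa=\gamma=0$ and $Q=Q_1$ in Lemma \ref{lem:local}. Since $\sigma\le\frac1{20}$, we have $\omega(5\rho\sigma)\le\sigma\le\omega(\frac14)$. Thus $5\rho\sigma\le x_1\le\frac14\le z$, and $Q_1=x_1-2\rho\sigma\ge3\rho\sigma$.

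If $b=0$, the left side of \eqref{eq:local} is $-2d^2\le0$. If $s=0<b$, then $\Psi_\rho/b=3\rho\sigma b\le Q_1$. Let $b,s>0$. For $b\le b_0$, the function $\Psi_0/b$ is increasing in $b$. So by Lemma \ref{lem:ends}, it suffices to consider $b=b_0$ and $b=1$. At $b_0$, we have $\omega(d)=s\le\sigma$, so $d\le x_1\le z$ and $d(4z-2d)\le Q_1$. At $b=1$, we have $\Psi_\rho=3\rho\sigma+(3-4\rho)s-2s^2\le Q_1$. Hence \eqref{eq:local} holds, and (iii) follows.

For (i) and (ii), it suffices to prove that $\tau\ge F(\rho)$ for all nonnegative weights on $V(G)$ with sum $1$. Suppose that this fails. In the spirit of Razborov's variational method \cite{R08}, choose weights $p$ that minimize $\tau-F(\rho)$, and let $H$ be the subgraph induced by their support. Then $\tau<F(\rho)$ and $\frac12<\rho<1$. Put $\beta=\max\{\frac58,\frac{5\rho}6\}$ and $\theta=\frac\beta{1-\beta}$.

\begin{claim}\label{cl:small}
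For every $u\in V(H)$, we have $b_u\le\beta$ and $s_u\le\theta\rho b_u$.
\end{claim}

\begin{proof}
For small $\eta>0$, decrease $p_u$ by $\eta$ and divide all weights by $1-\eta$. The new value of $\tau$ is at most $\tau/(1-\eta)^3$. By \eqref{eq:Ray} with the vector $y$, the new spectral radius is at least
$$\frac{\rho\,\E y^2-2\eta\rho y_u^2}{(1-\eta)(\E y^2-\eta y_u^2)}=\rho+\eta\rho\Big(1-\frac{y_u^2}{\E y^2}\Big)+O(\eta^2).$$
Since $F$ is nondecreasing, minimality gives $\rho F'(\rho)(1-y_u^2/\E y^2)\le3\tau<3F(\rho)$. As $\E y^2\ge\rho^2$, Lemma \ref{lem:F} yields $y_u\ge1-\beta$. Thus $b_v\le\theta y_v$ for every $v$. Summing over $\overline N(u)$ with weights $p_v$ gives $s_u\le\theta\rho b_u$.
\end{proof}

For parameters to be chosen, define
\begin{align*}
h_0(s)&=d(4z-2d),\quad\text{where }d=\omega^{-1}(s),\\
h_1(s)&=\rho\beta(3\sigma-\chi_0)+\Big(3-4\rho-\kappa\beta\rho+\frac{\chi_0+\rho}\theta\Big)s-\Big(\frac2\beta-\frac\kappa\theta\Big)s^2,\\
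h_2(d)&=\chi_0\theta\rho+\big(3-\chi_0-2\rho-(2-\kappa\beta)\theta\rho\big)d-\kappa\beta d^2.
\end{align*}

\begin{claim}\label{cl:three}
Condition \eqref{eq:local} holds if $h_0(s)$, $h_1(s)$ and $h_2(s/\beta)$ are at most $q(s)$ for all $s\in[0,\sigma]$.
\end{claim}

\begin{proof}
Let $s=s_u>0$. By Claim \ref{cl:small}, $b_u\in[\frac s{\theta\rho},\beta]$. At $b=\frac s{\theta\rho}$, we have $d=s/\beta$, $r=s(1-b/\beta)\ge0$ and $\Psi_{\chi_0}/b=h_2(d)$. At $b=\beta$, we have $r\le0$ and $\Psi_{\chi_0+\rho}/b=h_1(s)$. Now apply Lemma \ref{lem:ends} on $[\frac s{\theta\rho},b_0]$ and on $[b_0,\beta]$.

If $s_u=0$, the left side of \eqref{eq:local} is $b_u^2h_1(0)/\beta$. This is at most $b_uq(0)$, since $q(0)\ge h_1(0)$ and $q(0)\ge h_0(0)=0$.
\end{proof}

\begin{claim}\label{cl:high}
$\rho<\frac34$.
\end{claim}

\begin{proof}
Suppose that $\rho\ge\frac34$, so that $\beta=\frac{5\rho}6$ and $\theta\ge\frac53$. Take
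$$Q=Q_0,\qquad\gamma=0,\qquad\kappa=\frac4{5\beta},\qquad\chi_0=\frac{Q_0}{\theta\rho}\le\frac9{40}.$$
Then $q$ is the constant $Q_0=2z^2$, and $h_0\le q$. The quadratic coefficients of $h_1$ and $h_2$ are negative. Their linear coefficients are at most $3.135-4.2\rho<0$ and $3-4\rho\le0$, respectively. Also $h_2(0)=Q_0$. It remains to check that $h_1(0)=3\rho\sigma\beta-(1-\beta)Q_0\le Q_0$, which is equivalent to
$$100\rho^3-12\rho^2-189\rho+108\ge0.$$
With $\rho=\frac56+\eta$ and $|\eta|\le\frac16$, the left side equals $\frac1{27}-\frac23\eta+238\eta^2+100\eta^3$, which is at least $3(\eta-\frac19)^2$. So Claim \ref{cl:three} and Lemma \ref{lem:local} give $\tau\ge F_0(\rho)=F(\rho)$, a contradiction.
\end{proof}

Now $\frac14<\sigma<\frac12$, $\beta=\frac58$ and $\theta=\frac53$. Take
$$Q=Q_2,\qquad\gamma=\gamma_2,\qquad\kappa=\tfrac85,\qquad\chi_0=\tfrac45\sigma.$$

\begin{claim}\label{cl:h0}
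$h_0(s)\le q(s)$ for $s\in[0,\sigma]$.
\end{claim}

\begin{proof}
At $s=\sigma/2$ we have $d=x_2$. There both functions equal $Q_2$, and both have derivative $-e/\omega'(x_2)=-\gamma_2\sigma$. The function $d=\omega^{-1}(s)$ is concave with $d'>1$. Since $d^2=s(\rho+d)$, we can write $h_0=d(4z-2s)-2\rho s$. As $4z-2s\ge1$, it follows that on $(0,\sigma]$,
$$h_0''=d''(4z-2s)-4d'<-4<-12\gamma_2=q''.$$
So $q-h_0$ is convex with minimum value $0$.
\end{proof}

\begin{claim}\label{cl:h12}
$h_1(\xi)\le q(\xi)$ and $h_2(\xi)\le q(\frac58\xi)$ for all $\xi\ge0$.
\end{claim}

\begin{proof}
With the present parameters,
$$h_1(\xi)=\tfrac{11}8\rho\sigma+(4.88\sigma-1.4)\xi-2.24\xi^2,\qquad h_2(\xi)=\tfrac43\rho\sigma+\big(\tfrac{43}{15}\sigma-\tfrac23\big)\xi-\xi^2,$$
where the decimals are exact. Put $a=\frac18-\frac1{2000}=0.1245$. Since $Q_2=2z^2-e^2/8$ and $e\le\frac1{16}$,
$$q(s)\ge a+\tfrac12\sigma+\tfrac12\sigma^2+\gamma(-\sigma^2+5\sigma s-6s^2).$$
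The right side is affine in $\gamma\in[0,\frac15]$, so it suffices to compare it with $h_1$ and $h_2$ for $\gamma=0$ and $\gamma=\frac15$. In the order of the rows below, the coefficients of $-\xi$ in the four differences are
$$4.88\sigma-1.4,\qquad3.88\sigma-1.4,\qquad\tfrac{43}{15}\sigma-\tfrac23,\qquad\tfrac{269}{120}\sigma-\tfrac23.$$
So for $\sigma\in[\frac14,\frac12]$, each difference is at least $c_0-c_1\xi+c_2\xi^2$, with the following coefficients. The last two columns give $\Delta(\sigma)=4c_0c_2-c_1^2$, rounded down.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccccc}
\toprule
&$\gamma$&$c_0$&$c_1$&$c_2$&$\Delta(\frac14)$&$\Delta(\frac12)$\\
\midrule
$h_1$&$0$&$a-\frac78\sigma+\frac{15}8\sigma^2$&$5\sigma-1.4$&$2.24$&$0.183$&$0.185$\\
$h_1$&$\frac15$&$a-\frac78\sigma+\frac{67}{40}\sigma^2$&$3\sigma-0.9$&$1.04$&$0.020$&$0.079$\\
$h_2$&$0$&$a-\frac56\sigma+\frac{11}6\sigma^2$&$3\sigma-0.7$&$1$&$0.120$&$0.024$\\
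$h_2$&$\frac15$&$a-\frac56\sigma+\frac{49}{30}\sigma^2$&$\frac94\sigma-\frac23$&$\frac{17}{32}$&$0.027$&$0.036$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $\Delta$ is a quadratic in $\sigma$ with negative leading coefficient. Hence $\Delta>0$ on $[\frac14,\frac12]$, and so $c_0-c_1\xi+c_2\xi^2>0$.
\end{proof}

By Claims \ref{cl:three}, \ref{cl:h0} and \ref{cl:h12}, Lemma \ref{lem:local} applies and gives $\tau\ge F_2(\rho)=F(\rho)$. This contradiction proves (i) and (ii). $\hfill\blacksquare$

\section{Concluding remarks}

For given size, Theorems \ref{thm:size} and \ref{thm:first} cover all $\lambda\ge\sqrt m$ and identify every case of equality. They do not give the exact integer minimum of $t(G)$ for every pair $(m,\lambda)$ that lies between the extremal examples.

For given order, Theorem \ref{thm:order} does not determine the minimum density on the whole interval $(\frac34,\frac{19}{20})$. There it lies between $F_0$ and $\min\{F_1,F_2\}$. These bounds agree at $\rho=\frac{2+\sqrt{13}}6$, where $x_1=z$, and numerical evaluation indicates that they never differ by more than about $0.1\%$.

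The natural guess $\min\{F_1,F_2\}$ is false. Take the disjoint union of a clique on $cn$ vertices and $sn$ isolated vertices, and join it to an independent set on $an$ vertices, where $a+c+s=1$. In the limit, this graph has
$$\rho^2=a\Big(s+\frac{c\rho}{\rho-c}\Big)\qquad\text{and}\qquad\frac{6t}{n^3}=c^2(c+3a).$$
For $(a,c,s)=(0.34454,\,0.65046,\,0.005)$, we get $\rho>0.9$ and $6t/n^3=0.71253\ldots$, whereas $F_1(0.9)=0.71258\ldots$ and $F_2(0.9)=0.71275\ldots$. It would be interesting to know whether these graphs, together with the joins of a clique and a balanced complete bipartite graph, are asymptotically extremal for every $\rho$.

\end{document}
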